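\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}
\def\CC{{\mathbf C}}
\def\NN{{\mathbf N}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator*{\lcm}{lcm}

\begin{document}

\title[Iterated Bernstein modules]{Iterated Bernstein modules and a
Steenbrink formula for the Bernstein--Sato polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f$ and $g$ be nonzero functions on a smooth connected complex
algebraic variety $X$ of dimension $n$, both vanishing at a point $x$.
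The germs $f+g^N$ at $x$ form the Iomdin series of $(f,g)$. Suppose for
the moment that the critical locus of $f$ is a curve and that $g$ is
general. For large $N$ the singularity of $f+g^N$ is then isolated. Its
Milnor number was computed by Iomdin \cite{io} and its monodromy zeta
function by Siersma \cite{si}. Its spectrum is given by
\begin{equation}\label{sss}
\Sp(f+g^N)=\Sp(f)+\frac{1-t}{1-t^{1/N}}\sum_j t^{\beta_j+\kappa_j/N}.
\end{equation}
Here the $\beta_j$ are the spectral numbers of the transversal
singularities, and the $\kappa_j\in[0,1)$ record the monodromy along
the critical curve. This formula was conjectured by Steenbrink \cite{st}
and proved by M.~Saito \cite{sa91}; see also \cite{ns}. Guibert, Loeser
and Merle \cite{glm} proved a motivic version for arbitrary $f$ and $g$.

We solve the corresponding problem for the Bernstein--Sato polynomial.
Recall that $b_f(s)$ is the monic polynomial of least degree such that
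$b_f(s)f^s\in\cD_{X,x}[s]f^{s+1}$, and put
$\tilde b_f(s)=b_f(s)/(s+1)$. This invariant varies in $\mu$-constant
families, so it cannot be read off from \eqref{sss}. Our result makes no
assumption on $f$ or $g$, and the singularity of $f+g^N$ need not be
isolated.

\begin{theorem}\label{intro}
There are integers $D,K\geq1$ and a function $r:\QQ^2\to\NN$, supported
on the pairs $(\beta,\kappa)\in(\frac1D\ZZ)^2$ with $0<\beta\leq n+1$,
such that for every $N\gg0$
\begin{equation}\label{bformula}
\tilde b_{f+g^N}(s)=\lcm_{\beta,\ -N/2<\kappa\leq N/2}
\Bigl(s+\beta+\frac{\kappa}{N}\Bigr)^{r(\beta,\kappa)}.
\end{equation}
Moreover $r(\beta,\kappa)=r(\beta+1,\kappa')$ whenever $\kappa\geq K$,
$\kappa'<-K$ and $\kappa-\kappa'\in\ZZ$.
\end{theorem}

Thus finitely many integers determine all the roots, with their
multiplicities, for all large $N$. The number $r(\beta,\kappa)$ is the
order of a nilpotent operator on an explicit subquotient of the iterated
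nearby or vanishing cycles of $(f,g)$, which we call an iterated
Bernstein module. The same modules give a formula of the shape
\eqref{sss} for the $b$-exponents (Corollary \ref{steen}). They also
show that every root of $\tilde b_f$ is a limit of roots of
$\tilde b_{f+g^N}$ (Proposition \ref{mainterm}).

We do not obtain an explicit lower bound for $N$ in general. For
homogeneous $f$ and $g$ defining a L\^e--Yomdin singularity, however, we
describe the Bernstein modules as soon as the perturbation has higher
degree than $f$ (Theorem \ref{ly}). This includes superisolated
singularities with two homogeneous terms. When the tangent cone is nodal
and the gap between the degrees reaches an explicit bound, the exponents
that depend on this gap are given by the Hilbert function of the nodes
(Corollary \ref{nodes}).

To our knowledge, no such formula was known even when the critical locus
of $f$ is a curve. The closest result is Saito's Thom--Sebastiani theorem
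\cite[Theorem 0.8]{sa94}, which requires separate variables and an Euler
homogeneous summand; see also \cite{ly}. Bernstein--Sato polynomials have
been studied by other methods for nondegenerate singularities
\cite{bgmm}, generic plane branches \cite{bl} and cones over nodal
hypersurfaces \cite{js}. Barlet \cite{ba} studies the Brieskorn modules
of functions with one-dimensional critical locus. For L\^e--Yomdin
singularities and their zeta functions, see \cite{ar,aggl}.

Section \ref{s2} recalls the microlocal description of $\tilde b_f$, and
Section \ref{s3} constructs the iterated Bernstein modules. In Section
\ref{s4} we expand $e^{-(f+g^N)/a}$ first along $f$ and then along $g$.
This identifies the vanishing cycles of $f+g^N$ with a convolution of
iterated vanishing cycles. That such a relation should hold is known
from \cite{sa91,glm}. What we need is an isomorphism explicit enough to
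follow the canonical generator, and Theorem \ref{intro} comes from
locating that generator. Section \ref{s5} contains the applications.

\section{Bernstein modules}\label{s2}

\subsection{}\label{conv}
We write $\cO$ and $\cD$ for the stalks of $\cO_X$ and $\cD_X$ at $x$.
A holonomic $\cD$-module is the germ of a holonomic module on a
neighborhood of $x$, and it has finite length. If $M$ is regular
holonomic, $\chi_y(M)$ denotes the Euler characteristic at $y$ of the
associated perverse sheaf. If $\chi_y(M)=0$ for all $y$ near $x$, then
$M=0$, as one sees at a general point of a component of the support.

We denote by $\mult M$ the sum of the multiplicities of the
characteristic cycle of $M$. On regular holonomic modules with
characteristic variety inside a fixed conic Lagrangian variety, there is
an exact faithful $\CC$-linear functor to vector spaces which sends $M$
to a space of dimension $\mult M$. It is the sum of the microlocal stalks
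at general points of the components \cite[\S10.3]{ks}.

\subsection{The microlocal $b$-function}\label{micro}
Let $a$ be a variable and let $M_f=\cO[a,a^{-1}]e_f$, where $e_f$ stands
for $e^{-f/a}$. Vector fields $\xi$ and the operator $\theta=a\partial_a$
act by
\begin{equation}
\xi e_f=-a^{-1}\xi(f)e_f,\qquad \theta e_f=a^{-1}fe_f .
\end{equation}
The operator $\theta$ commutes with $\cD$, and $\theta a=a(\theta+1)$.
We set
\[
G_f=\sum_{l\geq0}\cD[\theta]\,a^le_f .
\]
In the notation of \cite{sa94}, $M_f$ is the microlocalized graph
embedding, with $a=\partial_t^{-1}$ and $\theta=\partial_tt$. We use the
following facts from \cite[(0.3), (0.4), \S\S1--2]{sa94} and \cite{ka76}.
The $\cD$-module $G_f/aG_f$ is regular holonomic. The minimal polynomial
of $-\theta$ on it is $\tilde b_f$. The roots of $\tilde b_f$ are
rational and lie in $(-n,0)$.

\subsection{Components}\label{comp}
The operator $\theta$ is locally finite on $M_f/a^lG_f$. For
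$\beta\in\QQ$, its generalized $\beta$-eigenspace is independent of
$l\gg0$. We denote it by $\Phi_\beta$, or by $\Phi^f_\beta$, and we write
$v\mapsto v_\beta$ for the projection $M_f\to\Phi_\beta$. This map is
$\cD[\theta]$-linear, and every element of $\Phi_\beta$ is the component
of some $v$ with $v_{\beta'}=0$ for all $\beta'<\beta$. Multiplication by
$a$ identifies $\Phi_\beta$ with $\Phi_{\beta+1}$.

The $\Phi_\beta$ are the graded pieces of the microlocal $V$-filtration
of \cite{sa94}. Hence $\Phi^f=\bigoplus_{0\leq\beta<1}\Phi_\beta$ is the
regular holonomic module of vanishing cycles of $f$. It is supported on
$\{f=0,\,df=0\}$.

We have $(e_f)_\beta=0$ for $\beta\leq0$. The image of $G_f$ in
$\Phi_\beta$ is
\begin{equation}\label{Sbeta}
S_\beta=S^f_\beta=\sum_{l\geq0}\cD[\theta]\,a^l(e_f)_{\beta-l}.
\end{equation}
We call $\cB^f_\beta=S_\beta/aS_{\beta-1}$ the \emph{Bernstein modules}
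of $f$. Their direct sum is $G_f/aG_f$. So the multiplicity of $-\beta$
as a root of $\tilde b_f$ is the order of nilpotency of $\theta-\beta$ on
$\cB^f_\beta$, this order being $0$ for the zero module. We set
\begin{equation}
\Be(f)=\sum_\beta\mult(\cB^f_\beta)\,t^\beta .
\end{equation}
For an isolated singularity, the top de Rham cohomology of $G_f$ is the
saturated Brieskorn lattice, up to completion. In that case $\Be(f)$ is
the generating polynomial of the usual $b$-exponents \cite{ma75}.

\section{Iterated Bernstein modules}\label{s3}

\subsection{Expansion along $g$}\label{vfil}
For a $\cD$-module $M$, let $M[\partial_z]\delta$ be its direct image by
the graph $z=g$. For $v\in M$ we have
\begin{equation}\label{graph}
z(v\delta)=gv\delta,\qquad
\xi(v\delta)=(\xi v)\delta-\xi(g)\,\partial_z(v\delta).
\end{equation}
Put $\eta=\partial_zz$. Let $M$ be a subquotient of $\Phi^f$. Then
$M[\partial_z]\delta$ has a Kashiwara--Malgrange filtration $V$, indexed
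by rational numbers with bounded denominator \cite{ka83,ma83,sa90}. We
write $M_\kappa$ for the graded piece on which $\eta-\kappa$ is
nilpotent. Decomposing the quotients by $V^{\kappa'}$, for $\kappa'\gg0$,
under $\eta$ gives $\cD[\eta]$-linear projections $u\mapsto u_\kappa$
onto $M_\kappa$. For each $u$ we have $u_\kappa=0$ when $\kappa\ll0$.

The functors $M\mapsto M_\kappa$ are exact. The maps
$z:M_\kappa\to M_{\kappa+1}$ and $\partial_z:M_{\kappa+1}\to M_\kappa$
are bijective for $\kappa\neq0$. The regular holonomic modules
\[
\psi_gM=\bigoplus_{0<\kappa\leq1}M_\kappa,\qquad
\phi_gM=\bigoplus_{0\leq\kappa<1}M_\kappa
\]
correspond to the perverse nearby and vanishing cycles. In particular
\begin{equation}\label{triangle}
\chi_y(\phi_gM)=\chi_y(M)+\chi_y(\psi_gM)\quad\text{if }g(y)=0.
\end{equation}
We shall use two further standard facts.
\begin{enumerate}
\item[(a)] The module $\psi_gM$ depends only on $M[1/g]$, and it is zero
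only if $M[1/g]=0$. The second assertion follows from the formula for its
characteristic cycle \cite{gi}.
\item[(b)] If finitely many elements $v_i$ generate $M$, then the
$(v_i\delta)_\kappa$ generate $M_\kappa$ over $\cD[\eta]$ for
$\kappa\gg0$. Indeed, by \eqref{graph}, $\sum_i\cD[\eta]v_i\delta$ is a
term of a good filtration along $z=0$, so it contains $V^\kappa$ for
$\kappa\gg0$.
\end{enumerate}

\subsection{}\label{bigraded}
We put
\[
P=M_f[\partial_z]\delta,\qquad e=e_f\delta,\qquad
\Phi_{\beta,\kappa}=(\Phi_\beta)_\kappa .
\]
Fix $D\geq1$ such that $\Phi_{\beta,\kappa}=0$ unless
$(\beta,\kappa)\in(\frac1D\ZZ)^2$. Composing the two projections, we get
surjective $\cD[\theta,\eta]$-linear maps $P\to\Phi_{\beta,\kappa}$,
written $u\mapsto u_{\beta,\kappa}$. They are compatible with $a$, $z$
and $\partial_z$, which shift $(\beta,\kappa)$ by $(1,0)$, $(0,1)$ and
$(0,-1)$ respectively.

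On $\Phi_{\beta,\kappa}$ we have the nilpotent operators
$\nu_1=\theta-\beta$ and $\nu_2=\eta-\kappa$. They commute with each
other and with $\cD$, $a$, $z$ and $\partial_z$. From $ze=ge$ and
$a\theta e=fe$ we get
\begin{equation}\label{shifts}
z\,e_{\beta,\kappa}=g\,e_{\beta,\kappa+1},\qquad
a\theta\,e_{\beta,\kappa}=f\,e_{\beta+1,\kappa}.
\end{equation}

The following lemma is an elementary substitute for Sabbah's finiteness
theorem for the slopes of two $V$-filtrations \cite{sab}.

\begin{lem}\label{slope}
There is a number $m\geq0$ with the following property. For every
$u\in P$ there is a constant $c$ such that $u_{\beta,\kappa}=0$ unless
$\beta\geq-c$ and $\kappa\geq-m\beta-c$.
\end{lem}

\begin{proof}
The elements $a^i\partial_z^je$ span $P$ over $\cO$, so we may assume
$u=e$. Write $\tilde b_f(-\theta)e_f=aQe_f$, where $Q$ belongs to the
ring $A$ generated by $\cD$, $a$ and $\theta$. Let $m$ be the order of
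$Q$ in the vector fields of $X$. By \eqref{graph} we have
$(\xi v)\delta=(\xi+\xi(g)\partial_z)(v\delta)$. Hence
\[
\tilde b_f(-\theta)e=aQ'e,
\]
with $Q'\in A[\partial_z]$ of degree at most $m$ in $\partial_z$.

Let $\kappa(\beta)$ be the least $\kappa$ with $e_{\beta,\kappa}\neq0$,
or $+\infty$ if there is none. It is $+\infty$ for $\beta\leq0$. For all
but finitely many $\beta$, the operator $\tilde b_f(-\theta)$ is
invertible on $\Phi_\beta$, and then
\[
\kappa(\beta)\geq\min_{l\geq1}\kappa(\beta-l)-m .
\]
The result follows by induction on $\beta\in\frac1D\ZZ$.
\end{proof}

\subsection{}\label{defS}
Let $\eps$ be a nonzero complex number, which will later be $1/N$, and
put $\nu=\nu_1+\eps\nu_2$. We define two submodules of
$\Phi_{\beta,\kappa}$:
\begin{equation}
E_{\beta,\kappa}=\sum_{l\geq0}\cD\,a^le_{\beta-l,\kappa},\qquad
S_{\beta,\kappa}=\CC[\nu]\,E_{\beta,\kappa}.
\end{equation}
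By \eqref{shifts}, $z$ maps $E_{\beta,\kappa}$ to $E_{\beta,\kappa+1}$,
while $a$ and $a\nu_1$ map it to $E_{\beta+1,\kappa}$. Since $\eps\neq0$,
it follows that
\begin{equation}\label{transv}
zS_{\beta,\kappa}\subset S_{\beta,\kappa+1},\qquad
aS_{\beta,\kappa}+a\nu_2S_{\beta,\kappa}\subset S_{\beta+1,\kappa}.
\end{equation}

Each $\Phi_{\beta,\kappa}$ has finite length, and $z$ is bijective for
$\kappa>0$. So we may fix an integer $K\geq1$, independent of $\eps$,
such that for all $\beta\leq n+3$
\begin{equation}\label{K}
E_{\beta,\kappa}=0\ \text{ if }\kappa<-K,\qquad
zE_{\beta,\kappa}=E_{\beta,\kappa+1}\ \text{ if }\kappa\geq K .
\end{equation}
The same statements then hold for $S_{\beta,\kappa}$.

\subsection{The iterated modules}\label{defB}
Let $\Psi_{\beta,\kappa}$ be the direct limit of the modules
$\Phi_{\beta,\kappa+j}$, $j\in\ZZ$, under multiplication by $z$. Let
$T_{\beta,\kappa}\subset\Psi_{\beta,\kappa}$ be the direct limit of the
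$S_{\beta,\kappa+j}$. Both depend only on $\beta$ and on $\kappa$ modulo
$\ZZ$. We write $\bar w$ for the image of $w$ in the limit. For
$\kappa>0$, the map $\Phi_{\beta,\kappa}\to\Psi_{\beta,\kappa}$ is
bijective.

We define a module $\Phi'_{\beta,\kappa}$ and a map
$\partial:\Psi_{\beta,\kappa}\to\Phi'_{\beta,\kappa}$ as follows.
\begin{itemize}
\item[-] If $\kappa\neq0$, then
$\Phi'_{\beta,\kappa}=\Psi_{\beta,\kappa}$ and $\partial$ is the
automorphism $\kappa+\nu_2$.
\item[-] If $\kappa=0$, then $\Phi'_{\beta,0}=\Phi_{\beta,0}$ and
$\partial$ is $\partial_z:\Phi_{\beta,1}\to\Phi_{\beta,0}$.
\end{itemize}
Let $S'_{\beta,\kappa}$ be the image of $S_{\beta,\kappa}$ in
$\Phi'_{\beta,\kappa}$. The \emph{iterated Bernstein modules} of $(f,g)$
are
\begin{equation}
\cB^\eps_{\beta,\kappa}=R_{\beta,\kappa}/aR_{\beta-1,\kappa},
\quad\text{where}\quad
R_{\beta,\kappa}=S'_{\beta,\kappa}+a\,\partial T_{\beta-1,\kappa}.
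\end{equation}
They carry the nilpotent operator $\nu$, and they vanish for
$\beta\leq0$.

\begin{lem}\label{generic}
Assume $\beta\leq n+3$.
\begin{enumerate}
\item If $\kappa\neq0$, then
$a\,\partial T_{\beta-1,\kappa}\subset R_{\beta,\kappa}\subset
T_{\beta,\kappa}$. The first inclusion is an equality for $\kappa<-K$,
and the second for $\kappa\geq K$. Hence, as $\cD[\nu]$-modules,
\[
\cB^\eps_{\beta,\kappa}\simeq
\begin{cases}
T_{\beta,\kappa}/aT_{\beta-1,\kappa}&\text{if }\kappa\geq K,\\
T_{\beta-1,\kappa}/aT_{\beta-2,\kappa}&\text{if }\kappa<-K.
\end{cases}
\]
\item For $\eps$ outside a finite set independent of $(\beta,\kappa)$,
the following numbers do not depend on $\eps$: the multiplicities of
$T_{\beta,\kappa}$, $R_{\beta,\kappa}$ and $\cB^\eps_{\beta,\kappa}$, and
the order of nilpotency of $\nu$ on $\cB^\eps_{\beta,\kappa}$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows from \eqref{transv} and \eqref{K}. It reduces (2)
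to finitely many pairs $(\beta,\kappa)$. Each of the modules
$T_{\beta,\kappa}$ and $\nu^iR_{\beta,\kappa}+aR_{\beta-1,\kappa}$ is the
image of a morphism between fixed regular holonomic modules which depends
polynomially on $\eps$. Only finitely many $i$ matter. The functor of
\ref{conv} turns such a morphism into a matrix with entries in
$\CC[\eps]$, whose rank is constant outside a finite set.
\end{proof}

For $\beta\leq n+1$, we denote by $r(\beta,\kappa)$ the generic order of
nilpotency of $\nu$ on $\cB^\eps_{\beta,\kappa}$. We set
$r(\beta,\kappa)=0$ for $\beta>n+1$.

\section{Convolution and the main theorem}\label{s4}

\subsection{Convolution}\label{convol}
Let $N\geq1$ and $F=f+g^N$. On $P$ we consider the operators
\[
\nabla=\partial_z-Na^{-1}z^{N-1},\qquad \Theta=\theta+\eta/N .
\]
The operator $\nabla$ commutes with $\cD$ and $a$, and
$[\Theta,\nabla]=-\nabla/N$. Looking at the degree in $\partial_z$, we
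see that $P=M_f\delta\oplus\nabla P$. Modulo $\nabla P$, \eqref{graph}
gives $\xi e=-a^{-1}\xi(F)e$ and $\Theta e=a^{-1}Fe$. Therefore
\begin{equation}\label{coker}
M_F=P/\nabla P,
\end{equation}
where $e_F$ is the class of $e$, and the operator $\theta$ of $M_F$ is
induced by $\Theta$.

We call $\beta+\kappa/N$ the \emph{weight} of $(\beta,\kappa)$. Let
$P_\gamma$ be the direct sum of the $\Phi_{\beta,\kappa}$ of weight
$\gamma$, and put
\[
C_\gamma=P_\gamma/\nabla P_{\gamma+1/N}.
\]
From now on $\eps=1/N$, so that $\Theta$ acts on $C_\gamma$ as
$\gamma+\nu$.

Assume $N>m$. By Lemma \ref{slope}, an element $u\in P$ has finitely
many nonzero components of each weight, and none of very negative weight.
Summing the components of weight $\gamma$ and using \eqref{coker}, we get
$\cD[\Theta]$-linear maps $M_F\to C_\gamma$, compatible with $a$. Each of
them kills $a^lG_F$ for $l\gg0$. Since $\Theta-\gamma$ is nilpotent on
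$C_\gamma$, they induce maps
\begin{equation}
\lambda_\gamma:\Phi^F_\gamma\longrightarrow C_\gamma .
\end{equation}

\begin{lem}\label{strings}
The natural map
\begin{equation}\label{window1}
\bigoplus_{\beta+\kappa/N=\gamma,\ 0\leq\kappa<N}\Phi_{\beta,\kappa}
\longrightarrow C_\gamma
\end{equation}
is bijective. There is also an isomorphism, compatible with $a$ and
$\nu$,
\begin{equation}\label{window2}
C_\gamma\simeq
\bigoplus_{\beta+\kappa/N=\gamma,\ -N/2<\kappa\leq N/2}
\Phi'_{\beta,\kappa}.
\end{equation}
For $(\beta,\kappa)$ as in \eqref{window2}, it is given by the canonical
map on $\Phi_{\beta,\kappa}$. For $i\geq1$, it sends the class of
$w\in\Phi_{\beta-i,\kappa+iN}$ to
\begin{equation}\label{gamma}
N^{-i}\,\partial\prod_{0<l<i}(\kappa+lN+\nu_2)\,a^i\bar w .
\end{equation}
\end{lem}

\begin{proof}
The module $P_\gamma$ and the relations defining $C_\gamma$ split into
strings $A_i=\Phi_{\beta-i,\kappa+iN}$, $i\in\ZZ$. For
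$v\in\Phi_{\beta-i,\kappa+iN+1}$, the relations identify
$\partial_zv\in A_i$ with $Na^{-1}z^{N-1}v\in A_{i+1}$. Index a string so
that $0\leq\kappa<N$. Then $v\mapsto\partial_zv$ is bijective for $i<0$,
and $v\mapsto a^{-1}z^{N-1}v$ is bijective for $i\geq0$. So the quotient
of the string is $A_0$, which proves \eqref{window1}.

Now index the string so that $-N/2<\kappa\leq N/2$. For $v$ as above,
\[
\overline{\partial_zv}=\overline{z\partial_zv}=(\kappa+iN+\nu_2)\bar v .
\]
If $\kappa=0$, the relations give \eqref{gamma} by induction on $i$. If
$\kappa\neq0$, define invertible operators $\Gamma_i$, $i\in\ZZ$, by
$\Gamma_0=1$ and $N\Gamma_{i+1}=(\kappa+iN+\nu_2)\Gamma_i$. The maps
$A_i\to\Psi_{\beta,\kappa}$ given by $w\mapsto\Gamma_ia^i\bar w$ respect
the relations, and the one with $0<\kappa+iN<N$ is bijective. By
\eqref{window1}, they induce the required isomorphism.
\end{proof}

\subsection{}
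We need one external result on the Iomdin series. For $N\gg0$ and every
point $y$ with $f(y)=g(y)=0$,
\begin{equation}\label{euler}
\chi_y(\Phi^F)=\chi_y(\Phi^f)+N\chi_y(\psi_g\Phi^f).
\end{equation}
This is obtained by taking Euler characteristics in
\cite[Theorem 5.7]{glm}, using Proposition 3.17, Lemma 5.8 and
Proposition 6.2 of that paper. For a one-dimensional critical locus it
is Iomdin's formula.

\begin{prop}\label{iso}
For $N\gg0$, all the maps $\lambda_\gamma$ are bijective.
\end{prop}

\begin{proof}
We begin with surjectivity. Consider the finitely many nonzero modules
$\Phi_{\beta,\kappa}$ with $0\leq\beta<1$ and $0\leq\kappa\leq1$, and
choose finitely many generators of each. Lift a generator first to
$V^\kappa(\Phi_\beta[\partial_z]\delta)$, and then, by \ref{comp}, to an
element $u\in P$ with no component of first index less than $\beta$.

Let $u_{\beta',\kappa'}$ be another nonzero component of $u$. Either
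$\beta'=\beta$ and $\kappa'>\kappa$, or $\beta'\geq\beta+1/D$. In the
second case, Lemma \ref{slope} gives, for $N\gg0$,
\[
\beta'+\frac{\kappa'}N\geq
\Bigl(1-\frac mN\Bigr)\Bigl(\beta+\frac1D\Bigr)-\frac cN
>\beta+\frac\kappa N .
\]
So for $N\gg0$, each of these finitely many elements $u$ has no other
component of the same weight as $u_{\beta,\kappa}$. Applying $\lambda$ to
$a^iz^ju$, we see that its image contains the class of
$a^iz^ju_{\beta,\kappa}$ for all $i\in\ZZ$ and $j\geq0$. These elements
generate every $\Phi_{\beta',\kappa'}$ with $\kappa'\geq0$. By
\eqref{window1}, $\lambda_\gamma$ is surjective.

Next, $\Phi^F$ is supported on $\{f=g=0\}$ for $N\gg0$. Indeed, let $Z$
be an irreducible component of $\{F=0,\,dF=0\}$ through $x$ on which $g$
is not identically zero. Then $df\wedge dg$ vanishes at every point of
$Z$, and the image of $Z$ under $(f,g)$ is dense in the plane curve
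$z_1+z_2^N=0$. The critical values of $(f,g)$ lie in a fixed plane curve,
so this happens for only finitely many $N$.

Finally let $C=\bigoplus_{0\leq\gamma<1}C_\gamma$. By \eqref{window1},
\[
C\simeq\bigoplus_{0\leq\beta<1,\ 0\leq\kappa<N}\Phi_{\beta,\kappa}
\simeq\phi_g\Phi^f\oplus(\psi_g\Phi^f)^{\oplus(N-1)}.
\]
By \eqref{triangle}, at every point $y$ of $\{f=g=0\}$ near $x$,
\begin{equation}\label{chiC}
\chi_y(C)=\chi_y(\Phi^f)+N\chi_y(\psi_g\Phi^f).
\end{equation}
Comparing with \eqref{euler}, we find that the kernel of the surjection
$\Phi^F\to C$ has Euler characteristic zero at every point near $x$.
It is zero by \ref{conv}.
\end{proof}

The generator $e_F$ provides only the sum of the $e_{\beta,\kappa}$ of a
given weight. We now show that the terms of this sum can be separated.

\begin{prop}\label{separate}
For $N\gg0$ and $\gamma\leq n+2$, the module $\lambda_\gamma(S^F_\gamma)$
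is the image in $C_\gamma$ of
$\bigoplus_{\beta+\kappa/N=\gamma}S_{\beta,\kappa}$. Moreover, the terms
of this sum with $\kappa<-K$ are zero.
\end{prop}

\begin{proof}
By Lemma \ref{slope}, for $N\gg0$ a nonzero component $e_{\beta,\kappa}$
of weight at most $n+2$ has $\beta\leq n+3$. By \eqref{K} it then has
$\kappa\geq-K$. This gives the last assertion.

Put $L_\gamma=\lambda_\gamma(S^F_\gamma)$. These modules are stable under
$\cD[\nu]$, and $aL_\gamma\subset L_{\gamma+1}$. By \eqref{Sbeta},
$L_\gamma$ is contained in the stated image. For the converse, it is
enough to show that the class of every $e_{\beta,\kappa}$ of weight
$\gamma\leq n+2$ lies in $L_\gamma$. We assume $N>D(2K+1)$ and argue by
induction on $\beta\in\frac1D\ZZ$, $0<\beta\leq n+3$.

Write $\kappa=\kappa_0+j$ with $j\in\NN$, choosing $j=0$ if
$\kappa\leq K+1$, and $K<\kappa_0\leq K+1$ otherwise. Since $g^je=z^je$,
the image in $L_\gamma$ of $g^je_F\in G_F$ is the class of
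\[
\sum_{\beta'+\kappa'/N=\beta+\kappa_0/N}z^je_{\beta',\kappa'} .
\]
If $\beta'>\beta$, then $\kappa'\leq K+1-N/D<-K$, and the term is zero.
If $\beta'<\beta$, the term equals $g^je_{\beta',\kappa'+j}$, and its
class lies in $L_\gamma$ by induction. Hence the class of
$z^je_{\beta,\kappa_0}$ lies in $L_\gamma$.

This settles the case $j=0$. If $j>0$, then \eqref{K} gives
$e_{\beta,\kappa}\in z^jE_{\beta,\kappa_0}$. This module is generated by
$z^je_{\beta,\kappa_0}$ and by the elements $a^lg^je_{\beta-l,\kappa}$
with $l\geq1$. The classes of the latter lie in $L_\gamma$ by induction.
\end{proof}

\begin{theorem}\label{main}
Let $f$ and $g$ be nonzero functions vanishing at $x$. For $N\gg0$ and
$F=f+g^N$, there is an isomorphism of $\cD$-modules
\begin{equation}
G_F/aG_F\simeq\bigoplus_{0<\beta\leq n+1}\
\bigoplus_{-N/2<\kappa\leq N/2}\cB^{1/N}_{\beta,\kappa},
\end{equation}
under which $\theta$ acts on $\cB^{1/N}_{\beta,\kappa}$ as
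$\beta+\kappa/N+\nu$.
\end{theorem}

\begin{proof}
Let $\gamma\leq n+2$, and let $(\beta,\kappa)$ be a pair of weight
$\gamma$ with $-N/2<\kappa\leq N/2$. We compute the images in
$\Phi'_{\beta,\kappa}$, under \eqref{window2}, of the modules
$S_{\beta-i,\kappa+iN}$. We may assume $N>2K$.

For $i<0$ we have $\kappa+iN<-K$, so the module is zero. For $i=0$ the
image is $S'_{\beta,\kappa}$. For $i=1$ we have $\kappa+N>K$, so the
image is $a\,\partial T_{\beta-1,\kappa}$ by \eqref{gamma} and \eqref{K}.
For $i\geq2$ the image is contained in $a\,\partial T_{\beta-1,\kappa}$,
by \eqref{gamma} and \eqref{transv}. The sum of all these images is
therefore $R_{\beta,\kappa}$.

By Propositions \ref{iso} and \ref{separate}, applied to $\gamma$ and to
$\gamma-1$,
\[
\cB^F_\gamma\simeq
\bigoplus_{\beta+\kappa/N=\gamma,\ -N/2<\kappa\leq N/2}
\cB^{1/N}_{\beta,\kappa}\qquad(\gamma\leq n+2).
\]
By \ref{micro}, $\cB^F_\gamma=0$ for $\gamma\geq n$. Among the pairs with
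$-N/2<\kappa\leq N/2$, those of weight less than $n$ have
$\beta\leq n+1$, and those with $\beta\leq n+1$ have weight at most
$n+2$. The theorem follows by summing over $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
For $N\gg0$, the number $1/N$ avoids the finite set of Lemma
\ref{generic}. Taking minimal polynomials in Theorem \ref{main} gives
\eqref{bformula}. The last assertion follows from Lemma
\ref{generic}(1) if $\beta\leq n$. If $\beta>n$, both sides vanish: the
right side by definition, and the left side because \eqref{bformula} has
no root less than $-n$.
\end{proof}

\section{Exponents and L\^e--Yomdin singularities}\label{s5}

\subsection{}\label{defc}
We take $\eps$ generic in the sense of Lemma \ref{generic}. For
$\beta\leq n+1$ we set
\begin{align*}
p(\beta,\kappa)&=\mult T_{\beta,\kappa}-\mult T_{\beta-1,\kappa},\\
q(\beta,\kappa)&=\mult R_{\beta,\kappa}-\mult T_{\beta-1,\kappa}
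\qquad(\kappa\neq0),
\end{align*}
and $q(\beta,0)=q(\beta,-1)$. By Lemma \ref{generic}, $0\leq q\leq p$,
with $q=0$ for $\kappa<-K$ and $q=p$ for $\kappa\geq K$. As in the last
proof, $p=0$ for $\beta>n$. So the integers
\[
c(\beta,\kappa)=q(\beta,\kappa)-q(\beta,\kappa-1)
\]
vanish for all but finitely many pairs. Here is the analogue of
\eqref{sss}.

\begin{cor}\label{steen}
There is a polynomial $B_0\in\ZZ[t^{1/D}]$ such that, for every $N\gg0$,
\begin{equation}\label{beformula}
\Be(f+g^N)=B_0+\frac{1-t}{1-t^{1/N}}
\sum_{\beta,\kappa}c(\beta,\kappa)\,t^{\beta+\kappa/N}.
\end{equation}
\end{cor}

\begin{proof}
For $\kappa\neq0$ we have
\begin{equation}\label{multB}
\mult\cB^\eps_{\beta,\kappa}
=q(\beta,\kappa)+p(\beta-1,\kappa)-q(\beta-1,\kappa).
\end{equation}
On the other hand, let $|\kappa_0|<N/2$, and let $\kappa$ run over
$(\kappa_0+\ZZ)\cap(-N/2,N/2]$. Then
\[
\frac{1-t}{1-t^{1/N}}\,t^{\beta+\kappa_0/N}
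=\sum_{\kappa\geq\kappa_0}t^{\beta+\kappa/N}
+\sum_{\kappa<\kappa_0}t^{\beta+1+\kappa/N}.
\]
So the last term of \eqref{beformula} attaches to each pair
$(\beta,\kappa)$ with $-N/2<\kappa\leq N/2$ the right side of
\eqref{multB}. By Theorem \ref{main}, it differs from $\Be(f+g^N)$ only
by terms with $\kappa=0$, and these do not depend on $N$.
\end{proof}

If $p(\beta,\kappa)>0$, then $-(\beta+\kappa'/N)$ is a root of
$\tilde b_{f+g^N}$ for every $\kappa'\in\kappa+\ZZ$ with
$K\leq\kappa'<N-K$. These roots fill the interval $[-\beta-1,-\beta]$ as
$N$ grows. We now relate them to $f$. Let $\tilde b_f^{\,\circ}$ be the
minimal polynomial of $-\theta$ on $(G_f/aG_f)[1/g]$. It is the least
common multiple of the reduced Bernstein--Sato polynomials of $f$ at the
points near $x$ where $f=0$ and $g\neq0$.

\begin{prop}\label{mainterm}
\begin{enumerate}
\item If $-\beta$ is a root of $\tilde b_f^{\,\circ}$, then
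$p(\beta,\kappa)>0$ for some $\kappa$.
\item If $-\beta$ is a root of $\tilde b_f$ but not of
$\tilde b_f^{\,\circ}$, then for $N\gg0$ it is a root of
$\tilde b_{f+g^N}$, with at least the same multiplicity.
\item Assume that $\theta$ is semisimple on $\Phi^f[1/g]$. Then all the
$c(\beta,\kappa)$ are nonnegative, and
$\sum_\kappa c(\beta,\kappa)=\mult\psi_g\cB^f_\beta$. In particular the
converse of \emph{(1)} holds.
\end{enumerate}
\end{prop}

\begin{proof}
For $\kappa>0$ we regard $T_{\beta,\kappa}$ as a submodule of
$\Phi_{\beta,\kappa}$. By \eqref{Sbeta} and \ref{vfil}(b),
\begin{equation}\label{hull}
\CC[\nu_1,\nu_2]\,T_{\beta,\kappa}=(S_\beta)_\kappa .
\end{equation}
If $T_{\beta,\kappa}=aT_{\beta-1,\kappa}$ for all $\kappa$, this gives
$\psi_g\cB^f_\beta=0$. Then $\cB^f_\beta[1/g]=0$ by \ref{vfil}(a), which
proves (1).

In case (2), $M=\cB^f_\beta$ is supported on $g=0$. By Kashiwara's
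lemma, $M[\partial_z]\delta=\bigoplus_j\partial_z^j\ker z$, and $\eta$
acts on the $j$-th summand by $-j$. So $M_0$ is the cokernel of
$\partial_z$, which is $M$, and $\nu_2=0$ on it. Since
$R_{\beta',0}\subset(S_{\beta'})_0$ for every $\beta'$, we get a map
$\cB^\eps_{\beta,0}\to M$ which takes $\nu$ to $\theta-\beta$. It sends
$e_{\beta,0}$ to the class of $(e_f)_\beta$, so it is surjective. We
conclude by Theorem \ref{main}.

In case (3), $\nu_1=0$ on every $\Psi_{\beta,\kappa}$, so
$T_{\beta,\kappa}$ is stable under $\nu_2$. Hence
$R_{\beta,\kappa}=S'_{\beta,\kappa}+aT_{\beta-1,\kappa}$ for
$\kappa\neq0$. This module increases with $\kappa$ in each class modulo
$\ZZ$, so $c\geq0$. Finally \eqref{hull} gives
$p(\beta,\kappa)=\mult(\cB^f_\beta)_\kappa$ for $\kappa>0$, and we sum
over $0<\kappa\leq1$.
\end{proof}

\subsection{L\^e--Yomdin singularities}\label{lysetup}
Let $X=\CC^n$ with $n\geq2$, and let $x=0$. Let $f$ and $g$ be
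homogeneous of degrees $d\geq2$ and $d+k$, with $k\geq1$. Assume that the
singular locus $Z$ of the hypersurface $\{f=0\}\subset\PP^{n-1}$ does not
meet $\{g=0\}$. Then $Z$ is finite. We denote by $\mu_Z$ the sum of the
Milnor numbers of its points. By \cite{io,lm}, $F=f+g$ has an isolated
singularity, with Milnor number
\begin{equation}\label{milnor}
\mu(F)=(d-1)^n+k\mu_Z .
\end{equation}

We apply \ref{convol} with $N=1$. All the modules $\Phi_{\beta,\kappa}$
are supported at the origin. On holonomic modules supported there, the
functor $H(M)=M/\sum_i\partial_{x_i}M$ is an equivalence with
finite-dimensional vector spaces. We write $[w]$ for the class of $w$.

\begin{theorem}\label{ly}
In the situation of \ref{lysetup}, for every $k\geq1$ and every $\gamma$,
the map $\lambda_\gamma$ is defined and bijective. It takes $S^F_\gamma$
onto the image of $\bigoplus_{\beta+\kappa=\gamma}S_{\beta,\kappa}$.

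The space $H(S_{\beta,\kappa})$ is spanned over $\CC[\nu]$ by the classes
$[a^lh\,e_{\beta-l,\kappa}]$, where $l\geq0$ and $h$ is a form of degree
$d(\beta-l)+(d+k)\kappa-n$.
\end{theorem}

\begin{proof}
If $h$ is a form, we say that $u=ha^i\partial_z^je$ is homogeneous of
degree $\deg h+di-(d+k)j$. The Euler relations for $f$ and $g$ give
\begin{equation}\label{eulerfield}
\sum_i\partial_{x_i}x_i\,u=\bigl(n+\deg u-d\theta-(d+k)\eta\bigr)u .
\end{equation}
Hence $[u_{\beta,\kappa}]=0$ unless
\begin{equation}\label{line}
d\beta+(d+k)\kappa=n+\deg u .
\end{equation}
For any $w\in\Phi_{\beta,\kappa}$, the space $H(\cD w)$ is spanned by the
classes $[hw]$ with $h$ a form. This gives the description of
$H(S_{\beta,\kappa})$. It also shows that $e_{\beta,\kappa}=0$ unless
$d\beta+(d+k)\kappa\geq n$. So Lemma \ref{slope} holds with
$m=d/(d+k)<1$, and $\lambda_\gamma$ is defined.

Since $k\neq0$, the line \eqref{line} contains exactly one pair
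$(\beta,\kappa)$ of weight $\gamma$. So the image of a homogeneous $u$ in
$H(C_\gamma)$ is the class of the single component $u_{\beta,\kappa}$.
The classes $[u_{\beta,\kappa}]$ with $u$ homogeneous span
$H(\Phi_{\beta,\kappa})$, so $\lambda_\gamma$ is surjective. Taking
$u=a^lhe$ with $l\geq0$ gives the assertion on $S^F_\gamma$.

It remains to compare dimensions. The Milnor fiber of $f$ is a $d$-fold
cover of the complement of the projective hypersurface, which gives
$\chi_0(\Phi^f)=(d-1)^n-d\mu_Z$. Also
$\chi_0(\psi_g\Phi^f)=(d+k)\mu_Z$, since $g$ has order $d+k$ on each
critical line. By \eqref{chiC}, which depends only on Lemma
\ref{strings}, $\dim H(C)$ equals the Milnor number \eqref{milnor}. So
all the $\lambda_\gamma$ are bijective.
\end{proof}

Let $h_Z(i)$ be the number of conditions that $Z$ imposes on forms of
degree $i$, with $h_Z(i)=0$ for $i<0$. Let $\rho$ be the least $i\geq0$
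with $h_Z(i)=|Z|$.

\begin{cor}\label{nodes}
Assume that $Z$ is nonempty and consists of ordinary double points, and
that $k\geq\rho$. Then the $b$-exponents of $f+g$ outside $\frac1d\ZZ$
are exactly those of the numbers
\[
\gamma_i=\frac{n+i+k(n-1)/2}{d+k},\qquad 0\leq i<d+k+\rho,
\]
which lie outside $\frac1d\ZZ$. Such an exponent $\gamma_i$ occurs
$h_Z(i)-h_Z(i-d-k)$ times, and $-\gamma_i$ is a simple root of
$\tilde b_{f+g}$.
\end{cor}

\begin{proof}
Put $\beta_0=(n-1)/2$. Near a nonzero critical point,
$f=y_1^2+\dots+y_{n-1}^2$ in analytic coordinates. There
$\tilde b_f=s+\beta_0$ and $y_je_f\in aG_f$. It follows that
$\Phi_\beta[1/g]=0$ unless $\beta\in\beta_0+\ZZ$, and that $(e_f)_\beta$
vanishes in $\Phi_\beta[1/g]$ for $\beta<\beta_0$. Moreover
$\Phi_{\beta_0}[1/g]=\bigoplus_{p\in Z}M_p$, where $M_p$ corresponds to a
local system of rank one on the punctured line over $p$. Off the origin,
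$(e_f)_{\beta_0}$ generates $M_p$ and is killed by the ideal of this
line. On $\psi_g\Phi^f$ we have $\nu_1=0$, and hence $\nu_2=0$ by
\eqref{eulerfield}.

For $i\in\ZZ$ put $\kappa_i=\gamma_i-\beta_0$, so that
$d\beta_0+(d+k)\kappa_i=n+i$. Choose a nonzero vector on each critical
line, and let $h$ be a form of degree $i\geq0$. The part of
$[h\bar e_{\beta_0,\kappa_i}]$ in the nearby cycles of $M_p$ has the form
$h(p)w_{p,i}$, with $w_{p,i}$ independent of $h$. By \eqref{shifts}, the
vanishing of $w_{p,i}$ depends only on $i$ modulo $d+k$. By
\ref{vfil}(b) and \eqref{line}, the $w_{p,i}$ span $H(\psi_gM_p)$, which
has dimension $d+k$. So they are all nonzero. Thus, for
$\kappa_i\notin\ZZ$,
\[
\dim H(\Phi_{\beta_0,\kappa_i})=|Z|,\qquad
\dim H(S_{\beta_0,\kappa_i})=h_Z(i).
\]

Let $\gamma\notin\frac1d\ZZ$. By \eqref{line}, $\Phi_{\gamma,0}=0$. By
Lemma \ref{strings}, $C_\gamma$ is zero unless $\gamma=\gamma_i$ for some
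$i\in\ZZ$. In that case $\kappa_i\notin\ZZ$ and
$C_\gamma\simeq\Phi_{\beta_0,\kappa_i}$. By Theorem \ref{ly},
$S^F_\gamma$ is the sum of the images of the modules
$S_{\beta_0+l,\kappa_i-l}$, $l\in\ZZ$.

These modules vanish for $l<0$. For $l\geq1$ they involve only forms of
degree at most $i-k$, so they vanish if $i<k$. If $i\geq k$, then
$i\geq\rho$, and the term $l=0$ is already all of $C_\gamma$. In both
cases $\dim H(S^F_\gamma)=h_Z(i)$.

Since $\gamma_i-1=\gamma_{i-d-k}$, we get
$\mult\cB^F_\gamma=h_Z(i)-h_Z(i-d-k)$. The function $h_Z$ is strictly
increasing from $i=-1$ to $i=\rho$, so this number is positive exactly
when $0\leq i<d+k+\rho$. The root is simple because $\nu=0$.
\end{proof}

For example, let $f$ define a plane sextic whose singularities are three
nodes, and let $g$ be a form of degree $8$ which vanishes at none of
them. Then $\gamma_9=7/4$, so $-7/4$ is a root of $b_{f+g}$ if and only
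if the three nodes are collinear.

\end{document}
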